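\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the Main Identity for\\Cyclic and Semicyclic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\qtr{{\textstyle\frac{1}{4}}}
\def\half{{\textstyle\frac{1}{2}}}
\def\floor#1{\lfloor#1\rfloor}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the identity from which Maley, Robbins, and
Roskies derived their area formulas for polygons inscribed in a circle.
The identity is a product of $n$ copies of the intersecting chords
theorem, one for each side, and its explicit coefficients come from the
binomial theorem.  The proof needs no resultants or Fibonacci
polynomials, and it has no case distinctions.  We then recover, for odd
and even $n$ together, the description of the generalized Heron
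polynomial by binary forms with many double roots.
\end{abstract}

\section{Introduction}\label{s:intro}

The classical formulas of Heron and Brahmagupta compute the area $K$ of
a triangle, and of a convex quadrilateral inscribed in a circle, from
the side lengths $a_j$.  With $\sigma_i$ denoting the $i$th elementary
symmetric function of the $a_j^2$, they read
$$16K^2 = 4\sigma_2 - \sigma_1^2 \qquad\text{and}\qquad
16K^2 = 4\sigma_2 - \sigma_1^2 + 8a_1a_2a_3a_4.$$
Robbins showed that a relation of this kind exists for any number of
sides.  Call a polygon \emph{cyclic} if its vertices lie on a circle; it
may cross itself, and its area is counted with sign.

\begin{theorem}[Robbins \cite{robbins}]\label{t:robbins}
Let $n\ge 3$.  The polynomials in $16K^2$, $\sigma_1$, \dots, $\sigma_n$
that vanish for all cyclic $n$-gons are the multiples of a single
irreducible polynomial $\alpha_n$.
\end{theorem}

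The degree of this \emph{generalized Heron polynomial} was determined in
\cite{fedorchuk-pak} and \cite{mrr}, and it was shown to be monic in
$16K^2$ in \cite{varfolomeev} and \cite{connelly}; see \cite{pak} for a
survey.  Robbins himself computed $\alpha_5$ and $\alpha_6$, and found
that both are built from the discriminant of a cubic.

Maley, Robbins, and Roskies \cite{mrr} accounted for that cubic.  They
attached to each cyclic $(2m+1)$-gon or $(2m+2)$-gon a binary form of
degree $2m-1$ with $m-1$ double roots, and used it to compute $\alpha_7$
and $\alpha_8$.  They also treated \emph{semicyclic} polygons, the cyclic
polygons that have a diameter as a side.  These results rest on one
theorem, their Main Identity \cite[Theorem~4]{mrr}.  Its proof, which
incorporates a simplification by Joel Rosenberg, writes
$\sum(-x)^i\sigma_i$ as a resultant, transforms the resultant by an
element of $PGL(2)$, and evaluates the even and odd parts of the
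transformed polynomial by means of Fibonacci polynomials and their
generating function.

We know of no other published proof.  Among related works, Svrtan,
Veljan, and Volenec \cite{svv} obtain the pentagon formula from Ptolemy's
theorem by elimination, and Moritsugu \cite{moritsugu} applies resultants
to Robbins' equations for the heptagon.  Svrtan \cite{svrtan} has also
announced an approach to heptagons and octagons.  As we recall, it uses
a Wiener--Hopf factorization of a Laurent polynomial, which may be
related to the factorization below; we have not seen the details.

In \S\ref{s:main} we prove the Main Identity in full, explicit
coefficients included, by factoring the contribution of each side
separately.  The proof uses no earlier result about polygons.  In
\S\ref{s:general} we deduce the two corollaries drawn from it in
\cite{mrr}, and show that the double roots determine $\alpha_n$.  Only
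that last step refers to Theorem~\ref{t:robbins}.

\section{The Main Identity}\label{s:main}

We keep the notation of \cite{mrr}, which builds on \cite{robbins}.  Take
points $v_1$, \dots, $v_{n+1}$ on the circle $|v|=r$ in the complex
plane, with $v_{n+1}=\delta v_1$.  They form a cyclic $n$-gon if
$\delta=1$ and a semicyclic $(n+1)$-gon if $\delta=-1$.  For
$1\le j\le n$ put $a_j=|v_{j+1}-v_j|$ and $q_j=v_{j+1}/v_j$.  Since
$\bar q_j=1/q_j$, we have
\begin{equation}\label{e:side}
q_j a_j^2 = -r^2(1-q_j)^2, \qquad q_1q_2\cdots q_n=\delta.
\end{equation}
Write $\tau_i$ for the $i$th elementary symmetric function of the $q_j$,
and put
$$S(x)=\prod_{j=1}^n(1-a_j^2x)=\sum_{i=0}^n(-x)^i\sigma_i.$$
The polynomials $D(x)=\sum d_kx^k$ and $E(x)=\sum e_kx^k$, where
$0\le k\le n/2$, are defined by
\begin{align*}
d_k &= \sum_{i=0}^k (-1)^i \binom{n-2k+i-1}{i}
       (\tau_{k-i}-\tau_{n-k+i}),\\
e_k &= \sum_{i=0}^k (-1)^i \left[\binom{n-2k+i}{i}
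       +\binom{n-2k+i-1}{i-1}\right](\tau_{k-i}+\tau_{n-k+i}).
\end{align*}
We write $[z^i]$ for the coefficient of $z^i$ in an expansion about
$z=0$, and $\binom{N}{i}$ means $[z^i](1+z)^N$ for all integers $N$
and~$i$.

\begin{theorem}[Main Identity \cite{mrr}]\label{t:main}
Every cyclic $n$-gon $(\delta=1)$ and every semicyclic $(n+1)$-gon
$(\delta=-1)$ satisfies
$$\delta\, S(x) = \qtr E(r^2x)^2 + (r^2x-\qtr)\,D(r^2x)^2.$$
\end{theorem}

\begin{proof}
Consider the two products
$$A=\prod_{j=1}^n(\mu+\lambda q_j)=\sum_{i=0}^n\tau_i\lambda^i\mu^{n-i},
\quad
B=\prod_{j=1}^n(\lambda+\mu q_j)=\sum_{i=0}^n\tau_{n-i}\lambda^i\mu^{n-i}.$$
Exchanging $\lambda$ and $\mu$ exchanges $A$ and $B$.  So $A+B$ and
$(A-B)/(\mu-\lambda)$ are symmetric polynomials of degree at most $n$,
and hence are polynomials in $\lambda+\mu$ and $y=\lambda\mu$.  From now
on let $\mu=1-\lambda$.  Then
\begin{equation}\label{e:parts}
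A+B=E^*(y), \qquad A-B=(\mu-\lambda)\,D^*(y)
\end{equation}
for some polynomials $E^*$ and $D^*$ of degree at most $n/2$.

Put $x=y/r^2$.  By (\ref{e:side}), each side satisfies
\begin{equation}\label{e:chord}
(\mu+\lambda q_j)(\lambda+\mu q_j)=q_j+y(1-q_j)^2=q_j(1-a_j^2x).
\end{equation}
Multiplying over $j$ and using $(\mu-\lambda)^2=1-4y$, we get
$$\delta\,S(x)=AB=\qtr(A+B)^2-\qtr(A-B)^2
 =\qtr E^*(y)^2+(y-\qtr)\,D^*(y)^2.$$

It remains to read off the coefficients of $D^*$ and $E^*$.  Note that
$y'=dy/d\lambda=\mu-\lambda$.  For every polynomial $G$,
\begin{equation}\label{e:coeff}
[y^k]\,G(y)=[\lambda^{-1}]\,\frac{G(y)\,y'}{y^{k+1}}
 =[\lambda^k]\,\frac{(\mu-\lambda)\,G(y)}{\mu^{k+1}},
\end{equation}
because $y'/y=1/\lambda-1/\mu$ has residue $1$ at $\lambda=0$, while
$y^ly'$ is a derivative for $l\ne-1$ and has residue~$0$.  Substituting
(\ref{e:parts}) into (\ref{e:coeff}) gives, for $0\le k\le n/2$,
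\begin{align*}
[y^k]\,D^* &= \sum_{i=0}^k(\tau_{k-i}-\tau_{n-k+i})\,
   [\lambda^i]\,\mu^{n-2k+i-1},\\
[y^k]\,E^* &= \sum_{i=0}^k(\tau_{k-i}+\tau_{n-k+i})\,
   [\lambda^i]\bigl(\mu^{n-2k+i}-\lambda\mu^{n-2k+i-1}\bigr).
\end{align*}
Since $[\lambda^i]\,\mu^N=(-1)^i\binom{N}{i}$, these sums are $d_k$ and
$e_k$, term by term.
\end{proof}

The proof has a simple picture.  For $0<\lambda<1$, the point
$w_j=\mu v_j+\lambda v_{j+1}$ cuts the $j$th side into pieces of lengths
$\lambda a_j$ and $\mu a_j$.  Equation (\ref{e:chord}) says that
$r^2-|w_j|^2=\lambda a_j\cdot\mu a_j$, which is the intersecting chords
theorem (Euclid III.35) for that side and a diameter through $w_j$.
Thus $A=\prod w_j/v_j$ has squared modulus $S(x)$.  Moreover
$B=\delta\bar A$, so the Main Identity is the equation
$|A|^2=(\operatorname{Re}A)^2+(\operatorname{Im}A)^2$.

The proof itself used only (\ref{e:side}).  It therefore applies to any
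\emph{complex configuration}, by which we mean nonzero complex numbers
$r$, $q_1$, \dots, $q_n$ with $q_1\cdots q_n=\delta$, the $a_j^2$ being
defined by (\ref{e:side}).

\section{Consequences of the Main Identity}\label{s:general}

The substitutions used in \cite{mrr} to compute areas amount to comparing
coefficients in Theorem~\ref{t:main}.  We include the deductions for
completeness.  Let $m=\floor{(n-1)/2}$, and note that $\deg D\le m$ by
(\ref{e:parts}).  Summing the signed areas of the triangles
$0v_jv_{j+1}$ gives $K=\half r^2\sum\operatorname{Im}q_j$, that is,
\begin{equation}\label{e:area}
-4K^2=\qtr r^4(\tau_1-\delta\tau_{n-1})^2.
\end{equation}

We begin with cyclic $n$-gons, for which $d_0=0$, $e_0=2$, and
$d_1=\tau_1-\tau_{n-1}$.  Put $p=0$ if $n$ is odd, and
$p=r^n\prod(1-q_j)$ if $n$ is even.  In the even case $p^2=\sigma_n$ by
(\ref{e:side}).  (In \cite{mrr} the quantity $p$ is written
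$\epsilon\sqrt{\sigma_n}$, and $\epsilon$ is called the crossing parity.)
Given $u_1=0$ and $u_2$, \dots, $u_m$, set $t_0=-2$ and, for
$1\le j\le 2m+1$,
\begin{equation}\label{e:rec}
t_j=(-1)^{j+1}\sigma_j+\frac14\sum_{1\le i,\,j-i\le m}t_it_{j-i}+
\begin{cases}-u_j, & j\le m,\\ (-1)^m p\,t_{j-m-1}, & j>m.\end{cases}
\end{equation}
Collect these quantities in two polynomials $T$ and $P_n$:
\begin{equation}\label{e:shape}
\begin{aligned}
T(x)&=-2+\sum_{j=1}^m t_jx^j+2(-1)^mp\,x^{m+1},\\
x^2P_n(x)&=\sum_{j=2}^m u_jx^j+\sum_{j=m+1}^{2m+1}t_jx^j.
\end{aligned}
\end{equation}
Then (\ref{e:rec}) equates the coefficients of $x^j$ on the two sides of
\begin{equation}\label{e:square}
S(x)=\qtr T(x)^2-x^2P_n(x).
\end{equation}
The coefficients of $x^0$ and $x^{2m+2}$ agree automatically, so
$(T,P_n)$ is the only solution of (\ref{e:square}) that has the form
(\ref{e:shape}).

\begin{corollary}[{\cite[Corollary~5]{mrr}}]\label{c:cyclic}
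For a cyclic $n$-gon, take $u_j$ to be the coefficient of $x^j$ in
$(\qtr-r^2x)D(r^2x)^2$.  Then $u_2=-4K^2$, we have $t_j=-r^{2j}e_j$ for
$0\le j\le m$, and
$$P_n(x)=(\qtr-r^2x)\bigl(D(r^2x)/x\bigr)^2.$$
\end{corollary}

\begin{proof}
We have $u_2=\qtr r^4d_1^2=-4K^2$ by (\ref{e:area}).  By
Theorem~\ref{t:main}, the choice $T=-E(r^2x)$ and
$x^2P_n=(\qtr-r^2x)D(r^2x)^2$ solves (\ref{e:square}), so it suffices to
see that it has the form (\ref{e:shape}).  The only point to check is
the coefficient of $x^{m+1}$ in $T$ when $n=2m+2$.  Comparing
coefficients of $\lambda^n$ in $A+B=E(\lambda-\lambda^2)$ gives
$2\prod(1-q_j)=(-1)^{m+1}e_{m+1}$.  Hence $-r^ne_{m+1}=2(-1)^mp$, as
required.
\end{proof}

When $m=1$, the constant term of $P_n$ gives
$16K^2=4\sigma_2-\sigma_1^2-8p$.  This is Heron's formula for a triangle,
and Brahmagupta's for a convex quadrilateral, which has
$p=-a_1a_2a_3a_4$.  When $m=2$, the corollary says that
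$u_2+t_3x+t_4x^2+t_5x^3$ has zero discriminant, which is Robbins'
formula for pentagons and hexagons.

The factorization of $P_n$ accounts for every relation between the area
and the sides.  This is argued in \cite{mrr} for odd $n$ by counting
dimensions; here we run the proof of Theorem~\ref{t:main} backward.  Let
$n\ge5$.  Regard $u_2$, \dots, $u_m$, $\sigma_1$, \dots, $\sigma_{2m+1}$
as coordinates on a complex affine space, together with $p$ if $n$ is
even, in which case $\sigma_n$ means $p^2$.  By (\ref{e:rec}), the
coefficients of $P_n$ are polynomials in these coordinates.  Let $Y_n$ be
the set of points at which $P_n=LC^2$ for some polynomials $L$ and $C$
with $\deg L\le1$ and $\deg C\le m-1$.

\begin{proposition}\label{p:variety}
A polynomial in these coordinates vanishes on $Y_n$ if and only if it
vanishes for all cyclic $n$-gons.  Hence $\alpha_n=0$ defines the Zariski
closure of the image of $Y_n$ under the map
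$(-4u_2,\sigma_1,\ldots,\sigma_n)$.
\end{proposition}

\begin{proof}
Cyclic $n$-gons give points of $Y_n$ by Corollary~\ref{c:cyclic}.
Conversely, let $\Phi$ vanish for all cyclic $n$-gons.  Written in terms
of $r$, $q_1$, \dots, $q_{n-1}$, it is a Laurent polynomial that vanishes
whenever $r>0$ and all $|q_j|=1$.  So it vanishes for all complex
configurations with $\delta=1$.

By (\ref{e:square}), the equation $S=\qtr T^2-x^2LC^2$ parametrizes $Y_n$
polynomially by the triples $(T,L,C)$, where $T$ is any polynomial with
$T(0)=-2$ and $\deg T\le n/2$.  By continuity we need only consider
triples in which both coefficients of $L$ are nonzero.  After rescaling
$C$ we may then write $L=\qtr-r^2x$ with $r\ne0$.

The linear map $(\tau_0,\ldots,\tau_n)\mapsto(E,D)$ is injective, since
$2A=E(y)+(\mu-\lambda)D(y)$.  The pairs with $\deg E\le n/2$ and
$\deg D\le m$ form a space of dimension $n+1$, so all of them occur.
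Choose the $\tau_i$ so that $E(r^2x)=-T(x)$ and $D(r^2x)=xC(x)$.  From
$e_0=2$ and $d_0=0$ we get $\tau_0=\tau_n=1$, so the $\tau_i$ are the
elementary symmetric functions of $n$ complex numbers $q_j$ with
product~$1$.  This complex configuration has the given $u_j$ by
construction, the given $\sigma_i$ by Theorem~\ref{t:main}, and the given
$p$ by the formula for $e_{m+1}$ in the preceding proof.  Thus $\Phi$
vanishes at the given point of $Y_n$.  The last assertion now follows
from Theorem~\ref{t:robbins}.
\end{proof}

For semicyclic polygons $D$ and $E$ trade places, since now $d_0=2$,
$e_0=0$, and $e_1=\tau_1+\tau_{n-1}$.

\begin{corollary}[{\cite[Corollary~6]{mrr}}]\label{c:semi}
For a semicyclic $(n+1)$-gon, take $u_j$ to be the coefficient of $x^j$
in $\qtr E(r^2x)^2$.  Set $t_0=-2$ and, for $1\le j\le n$,
$$t_j=(-1)^{j+1}\sigma_j+\frac14\sum_{1\le i,\,j-i\le m}\!t_it_{j-i}
-r^2\!\!\sum_{0\le i-1,\,j-i\le m}\!\!t_{i-1}t_{j-i}
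-\begin{cases}u_j, & j\le m,\\ 0, & j>m.\end{cases}$$
Then $u_2=-4K^2$, we have $t_j=-r^{2j}d_j$ for $0\le j\le m$, and
$$\sum_{j=2}^m u_jx^j+\sum_{j=m+1}^n t_jx^j=\qtr E(r^2x)^2.$$
For odd $n$ this forces $t_n=0$.
\end{corollary}

\begin{proof}
Call the left side of the last equation $U$, and put
$T=\sum_{j=0}^m t_jx^j$.  The recursion determines the $t_j$, and it is
the equation $S=(\qtr-r^2x)T^2-U$ read one coefficient at a time.  By
Theorem~\ref{t:main}, $T=-D(r^2x)$ and $U=\qtr E(r^2x)^2$ form a solution
of the required shape.  Finally, $u_2=\qtr r^4e_1^2=-4K^2$ by
(\ref{e:area}), and $\deg E^2<n$ when $n$ is odd.
\end{proof}

\section{Conclusions}

The splitting into a symmetric and an antisymmetric part is due to
\cite{mrr}.  Indeed, after the substitution $z=\mu-\lambda$, the two
factors $f^*(\pm z)$ of the transformed resultant in that paper are
constant multiples of $B$ and $A$.  Our proof is shorter for two reasons.
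Equation (\ref{e:chord}) produces these factors one side at a time, so
there is no resultant to form, normalize, or transform.  And the formulas
for $d_k$ and $e_k$ are already binomial expansions in $\lambda$, so
(\ref{e:coeff}) derives both at once, with no auxiliary polynomials, sums
to evaluate, or special treatment of the middle term $\tau_{n/2}$.  The
device in (\ref{e:coeff}) is classical: it is the change of variable in a
residue that underlies Lagrange inversion \cite{gessel}.

We have not revisited the later sections of \cite{mrr}.  In particular,
their computer-assisted elimination of $u_3$ for heptagons and octagons
starts from Corollary~\ref{c:cyclic} and is unchanged, and their degree
calculations do not involve the Main Identity.

\end{document}
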